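\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\blind}{\dashv}
\newcommand{\swap}{\diamond}

\newcommand{\threelabs}[1]{%
\begin{center}
\begin{tikzpicture}[>=stealth]
\foreach \n in {1,2,3}{
  \node[draw,regular polygon,regular polygon sides=3,inner sep=0pt]
    (S\n) at (2.4*\n,1.9) {$S_{\n}$};
  \node (A\n) at (2.4*\n,0) {\Large $\ast_{\n}$};
  \draw[->] (S\n)--(A\n);}
\node[draw,ellipse,minimum width=1.6cm] (R) at (4.8,-1.3) {$R$};
\foreach \n in {1,2,3}{\draw[->] (R)--(A\n);}
#1
\end{tikzpicture}
\end{center}}

\title{Which Conceptual Diagrams Can Reproduce\\ Quantum Mechanics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conceptual diagrams display how an interpretation of Quantum Mechanics (QM) relates the Subject, the phenomena and Reality, but they do not say whether the arrangement drawn can deliver the quantum predictions. We read their arrows causally and answer this question for any number of observers. A diagram with free settings, terminal outcomes and definite-valued nodes reproduces all quantum correlations if and only if it has a common Reality and its laboratories can be ordered so that each outcome has access to its own setting and to all earlier ones. The new step is a family of Bell inequalities that hold when each outcome in a ring may depend on \emph{every setting but one}, and that a chain of Bell pairs violates. We also construct a single test that QM passes with certainty and that any mixture of diagrams lacking such an order passes with exponentially small probability. The case of three observers settles the ``circle'' problem left open by Chaves, Cavalcanti and Aolita.
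\end{abstract}

\noindent
Keywords: Quantum Mechanics, Diagrams, Causal Models, Non-locality

\section{Introduction}

Some scientific diagrams help us to remember an argument, and others allow us to carry one out. The difference lies in whether rules are attached to the drawing. Horvath and Rosas Fernandes \cite{HR} proposed a graphical vocabulary for the interpretations of QM, with a triangle for the Subject, an asterisk for the phenomenon and an ellipse for the Ontology, and used it to draw nine interpretations. Their diagrams are expository, and they call for the proposal to be extended. A natural extension is a rule that tells, from the drawing alone, whether a proposed structure can account for the quantum predictions.

Once arrows are read as causal influences \cite{Pearl,WS}, this question has a long history. Bell \cite{Bell} excluded the diagram in which two laboratories share only a common past, and Svetlichny \cite{Svet} allowed influences inside groups of laboratories. Jones, Linden and Massar \cite{JLM} asked which patterns of influence can reproduce all quantum correlations, and found a necessary condition. Barrett et al.\ \cite{Barrett} excluded influences of limited range on a graph. Bancal et al.\ \cite{Bancal}, and recently Li et al.\ \cite{Li}, showed that influences of finite speed would permit signalling.

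The closest work is that of Chaves, Cavalcanti and Aolita \cite{CCA}. They sorted the non-trivial three-party diagrams into eight classes and established quantum violations for seven. The eighth is the \emph{circle}, in which each setting influences the next laboratory around a triangle. They found an inequality for it, found that QM does not violate this inequality, and left open whether the circle reproduces all quantum correlations.

Every pattern excluded in these works contains two laboratories neither of which is influenced by the other. The circle has no such pair, and neither do a great many diagrams with more laboratories. To our knowledge none of these has been excluded by a quantum correlation.

The goal of this article is to decide all of them. Section 2 recalls the predictions to be reproduced, and Section 3 gives rules to the elements of a diagram. Section 4 states the criterion. Section 5 proves it, extends it to diagrams that change from run to run, and discusses the interpretations. The Conclusions, including the limits of the result, are in Section 6.

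\section{Classical and Quantum correlations}

\subsection{Quantum experiments (brief overview)}

We consider $n\ge2$ laboratories. In laboratory $i$ an observer chooses a setting $s_i$ and records an outcome $a_i$, both from finite sets. A \emph{quantum experiment} is a table
\[
P(a|s)=\mathrm{Tr}\bigl[\rho\,E^{(1)}_{a_1|s_1}\otimes\cdots\otimes E^{(n)}_{a_n|s_n}\bigr],
\]
where $\rho$ is a finite-dimensional state and the $E^{(i)}$ are local measurements. Such a table is \emph{non-signalling}: the marginal distribution for any group of laboratories depends only on the settings of that group.

Apart from the algebra of the Pauli matrices $X,Y,Z$, we need one fact. Let $|\Phi\rangle=d^{-1/2}\sum_{r=1}^{d}|r\rangle|r\rangle$. For real symmetric matrices $M,M'$,
\begin{equation}\label{eq:link}
\langle\Phi|M\otimes M'|\Phi\rangle=\frac1d\,\mathrm{Tr}(MM').
\end{equation}
In particular, if $M^2=1$, then $M\otimes M$ has the value $+1$ with certainty.

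\subsection{Classical responses}

In a classical account, once all the random factors are fixed, the outcomes are a function $a=F(s)$ of the settings. We call $F$ a \emph{response}. Laboratory $i$ is \emph{blind} to $j$ in $F$, written $i\blind j$, if changing $s_j$ alone never changes $a_i$. A \emph{blind cycle} is a list of $k\ge1$ distinct laboratories with
\[
i_1\blind i_2\blind\cdots\blind i_k\blind i_1 .
\]
For $k=1$ a laboratory ignores its own setting. Bell's theorem concerns $k=2$, and the circle is $k=3$.

\section{Elements constituting a diagram}

We keep the symbols of \cite{HR} and give them the usual rules of causal models \cite{Pearl}. This causal reading is an addition to that paper. A \emph{diagram} is a finite directed acyclic graph with three kinds of nodes:

\medskip
(1) The \emph{Subjects}, triangles $S_1,\dots,S_n$, carry the settings. No arrow enters a triangle, since the settings are freely chosen.

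(2) The \emph{phenomena}, asterisks $\ast_1,\dots,\ast_n$, carry the outcomes. No arrow leaves an asterisk, since it is a final record.

(3) The \emph{Ontology} consists of any number of ellipses, connected in any acyclic way. They may carry values of any kind, such as positions, fields or whole wavefunctions.

\medskip
A \emph{model} of the diagram gives each ellipse and asterisk a random seed, and makes its value a measurable function of that seed and of the values of its parents. The seeds are independent of each other and of the settings. All values thus belong to one ordinary probability space, which is our version of the assumption of a Boolean Logic. A diagram is \emph{adequate} if every quantum experiment on its $n$ laboratories is reproduced by some model. The model may be chosen anew for each experiment.

We say that laboratory $i$ \emph{sees} $j$ if there is a directed path from $S_j$ to $\ast_i$. Otherwise $i$ is blind to $j$ in the diagram. Fixing the seeds of a model gives a response, and blindness in the diagram implies blindness in that response. Finally, a \emph{common Reality} is an ellipse with a directed path to every asterisk.

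\section{Diagrams and QM predictions}

\begin{theorem}\label{thm:main}
For a diagram with $n\ge2$ laboratories, the following are equivalent.
\begin{enumerate}
\item[(a)] It is adequate.
\item[(b)] It has a common Reality and no blind cycle.
\item[(c)] It has a common Reality, and the laboratories can be numbered so that $i$ sees $j$ whenever $j\le i$.
\item[(d)] It reproduces every non-signalling table.
\end{enumerate}
\end{theorem}

We call the arrangement in (c) a \emph{ladder}. It can be found by hand: look for a laboratory that sees all the remaining ones, itself included, erase it, and repeat. There is a ladder exactly when this erases every laboratory.

The implication (d)$\Rightarrow$(a) is immediate. Section 5.1 contains the other elementary steps. The new content is that no blind cycle of any length is allowed, and this is proved in Section 5.2.

\subsection{The Classical Physics case}

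\threelabs{}

\noindent
Figure 1. The local diagram. Each phenomenon depends on its own Subject and on a common Reality $R$.

\medskip
Here $1\blind2\blind1$, so the diagram is inadequate, as Bell showed. His theorem requires us to add at least one influence between each pair of laboratories. With three laboratories and exactly one influence per pair, there are two ways to do so up to relabelling. They are shown in Figures 2 and 3, and only the first works.

\section{Conceptual diagrams put to the test}

\subsection{The ladder (de Broglie--Bohm)}

\threelabs{\draw[->,very thick] (S1)--(A2);
\draw[->,very thick] (S2)--(A3);
\draw[->,very thick] (S1)--(A3);}

\noindent
Figure 2. The ladder. It is the pattern of Bohm's theory \cite{Bohm} when the measurements take place one after another in its preferred time.

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
A finite directed graph without cycles has a topological order. We may therefore number the laboratories so that $i\blind j$ implies $i<j$.
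\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(d)]
This is the familiar sequential simulation. By non-signalling, the distribution of $a_1,\dots,a_j$ depends only on $s_1,\dots,s_j$, so
\[
P(a|s)=\prod_{j=1}^nP(a_j|a_1,\dots,a_{j-1},s_1,\dots,s_j),
\]
with conditionals on null events chosen arbitrarily. Let the seed of the common Reality consist of independent uniform numbers $U_1,\dots,U_n$ in $[0,1]$. Let every ellipse pass on its seed and all the values it receives. The interior nodes of a directed path are ellipses, so $\ast_i$ has access to all the $U_j$ and to $s_1,\dots,s_i$. It computes $a_1,\dots,a_i$ in turn, using $U_j$ to sample the $j$-th factor by a fixed rule, and records $a_i$. All asterisks that compute a given $a_j$ obtain the same value, so the records have distribution $P(a|s)$.
\end{proof}

\begin{proof}[Proof that (a) requires a common Reality]
This is a case of the common ancestor principle of \cite{SA}. Consider the experiment with one setting per laboratory in which all record the same fair bit $c$. Let $T_i$ be the set of seeds of $\ast_i$ and its ancestors, and let $\Pi_T$ be conditional expectation given the seeds in $T$. Then $\Pi_{T_i}c=c$ for each $i$. Independence gives $\Pi_T\Pi_{T'}=\Pi_{T\cap T'}$, whence $c=\Pi_{T_1\cap\dots\cap T_n}c$. Without a common Reality the intersection is empty and $c$ is constant, a contradiction.
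\end{proof}

\subsection{The ring}

\threelabs{\draw[->,very thick] (S1)--(A2);
\draw[->,very thick] (S2)--(A3);
\draw[->,very thick] (S3)--(A1);}

\noindent
Figure 3. The circle of \cite{CCA}, in which $1\blind2\blind3\blind1$. It has as many arrows as the ladder. In the general ring, each laboratory sees all the settings except the next one.

\medskip
Let $k\ge2$ and suppose that
\begin{equation}\label{eq:ring}
1\blind2\blind\cdots\blind k\blind1 .
\end{equation}
We place the laboratories on a line, with a \emph{link} $|\Phi\rangle$ between $j$ and $j+1$ for each $j<k$. Laboratories $2,\dots,k-1$ are \emph{relays}. Each relay either passes the entanglement along by entanglement swapping \cite{swap}, or checks what has arrived from its left.

The idea is easiest to see for $k=3$. Laboratory 1 sees the setting of laboratory 3. However, it does not know whether the relay will check its outcome, and the relay does not see that setting. To pass the check, laboratory 1 must therefore ignore that setting. When the relay swaps instead, laboratories 1 and 2 together face laboratory 3 in an ordinary Bell test.

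Explicitly, take $d=2$, $Q_0=Z$ and $Q_1=X$.
\begin{itemize}
\item Laboratory 1 has a setting $y\in\{0,1\}$ and measures $Q_y$.
\item Relay $j$ has a setting $z_j\in\{\swap,0,1\}$. For $z_j=\swap$ it measures the commuting observables $Q_0\otimes Q_0$ and $Q_1\otimes Q_1$ on its two qubits. For $z_j\in\{0,1\}$ it measures $Q_{z_j}$ on its left qubit.
\item Laboratory $k$ has a setting $x\in\{0,1\}$ and measures $(Z+(-1)^xX)/\sqrt2$.
\end{itemize}
When the data are analysed, we read one sign $b_j$ from each laboratory. For a relay with $z_j=\swap$ it is the result for $Q_y\otimes Q_y$. Otherwise it is the single result obtained.

For $w=(w_2,\dots,w_{k-1})\in\{0,1\}^{k-2}$, the \emph{context} $(y,w,x)$ is the choice of settings with $z_j=\swap$ if $w_j=0$ and $z_j=y$ if $w_j=1$. Let $\ell$ be the first relay whose setting is not $\swap$, and put $\ell=k$ if there is none. Let $\sigma(y,w,x)=(-1)^{xy}$ if $w=0$, and $\sigma=1$ otherwise. Define
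\[
J_k=\sum_{y,w,x}\sigma(y,w,x)\,\langle b_1b_2\cdots b_\ell\rangle_{y,w,x}.
\]

\begin{theorem}\label{thm:ring}
Every mixture of responses satisfying \eqref{eq:ring} obeys
\begin{equation}\label{eq:ineq}
J_k\le2^k-2,
\end{equation}
and the bound is attained. The quantum experiment above gives
\[
J_k=2^k-4+2\sqrt2>2^k-2 .
\]
\end{theorem}

\begin{proof}
By linearity it is enough to consider one response. In each context put $\beta_j=b_j$ for $j\le\ell$ and $\beta_j=1$ for $j>\ell$, so that $b_1\cdots b_\ell=\beta_1\cdots\beta_k$. The condition $j\le\ell$ involves only $w_2,\dots,w_{j-1}$. We claim that each $\beta_j$ is unchanged when a suitable one of the $k$ bits of the context is flipped.

(i) For $j\le k-2$, flip $w_{j+1}$. Only the setting of laboratory $j+1$ changes, so the outcome of $j$ stays the same. The condition $j\le\ell$ and the rule for reading $b_j$ also stay the same.

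(ii) For $j=k-1$, flip $x$. Only the setting of laboratory $k$ changes, and the same reasoning applies.

(iii) For $j=k$, flip $y$. If $w\ne0$, then $\beta_k=1$ in both contexts. If $w=0$, only the setting of laboratory 1 changes, so $b_k$ stays the same.

Hence the product of each $\beta_j$ over all $2^k$ contexts is $+1$. The product of $\sigma$ over all contexts is $-1$. At least one of the $2^k$ signs $\sigma\beta_1\cdots\beta_k$ is therefore $-1$, which proves \eqref{eq:ineq}. The response with all signs $+1$ attains the bound.

In the quantum experiment with $w\ne0$, the product $b_1\cdots b_\ell$ is the value of the observable that acts as $Q_y\otimes Q_y$ on each of the first $\ell-1$ links. By \eqref{eq:link} it equals $+1$. These contexts contribute $2^k-4$. For $w=0$ the observable acts as $Q_y\otimes Q_y$ on each link except the last, where it acts as $Q_y\otimes(Z+(-1)^xX)/\sqrt2$. By \eqref{eq:link} its mean is $(-1)^{xy}/\sqrt2$. These four contexts contribute $2\sqrt2$.
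\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Suppose that a diagram has a blind cycle of length $k$. Give each laboratory outside the cycle a single setting and outcome. If $k\ge2$, the diagram cannot reproduce the experiment of Theorem \ref{thm:ring}. If $k=1$, it cannot reproduce the experiment in which a laboratory records its own setting bit. With Section 5.1, this proves (a)$\Rightarrow$(b).
\end{proof}

For $k=2$, \eqref{eq:ineq} is the CHSH inequality \cite{CHSH}. For the circle, writing $A,B,C$ for the signs of the three laboratories, it takes the following form on non-signalling tables:
\begin{equation}\label{eq:circle}
2\langle A_0B_0\rangle+2\langle A_1B_1\rangle
+\sum_{x,y}(-1)^{xy}\langle A_yB^{(y)}_{\swap}C_x\rangle\le6 .
\end{equation}
Two Bell pairs give $4+2\sqrt2$. If each pair is mixed with white noise and has visibility $v$, each link used in a correlator contributes a factor $v$. The value is then $4v+2\sqrt2\,v^2$, which exceeds $6$ for $v\ge0.912$.

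The ingredients have precedents. Seeing all inputs but one is the ``number on the forehead'' model of \cite{CFL}, where cancellation over a cube is a standard tool \cite{BNS}. The same cancellation accounts for the unviolated inequality of \cite{CCA}. Quantum advantages in that model, such as \cite{WWY}, concern quantum players who also share inputs and communicate; ours do neither. A CHSH test is combined with checks of perfect correlation in \cite{CWR,Li}. The values $6$ and $4+2\sqrt2$ also appear in \cite{Li}, for a different four-party inequality that assumes a mutually blind pair. What we add is the relay that can swap or check, which removes the need for such a pair.

\begin{corollary}\label{cor:count}
Consider diagrams with a common Reality, and call the relation ``sees'' their pattern.
\begin{enumerate}
\item[(i)] The minimal adequate patterns are exactly the $n!$ ladders.
\item[(ii)] Among the patterns without blind cycles of length one or two, the adequate ones form a fraction at most $n!\,(2/3)^{n(n-1)/2}$, which tends to zero.
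\item[(iii)] If an adequate pattern is invariant under a transitive group of permutations of the laboratories, then every laboratory sees every setting.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thm:main}(c). For (ii), there are $3^{n(n-1)/2}$ patterns without such short cycles, and each ladder is contained in $2^{n(n-1)/2}$ patterns. For (iii), suppose $i\blind j$ and take a symmetry $\pi$ with $\pi(i)=j$. Then $\pi^r(i)\blind\pi^{r+1}(i)$ for every $r$, so the orbit of $i$ under $\pi$ is a blind cycle.
\end{proof}

By (ii), almost every pattern that survives Bell's theorem applied to each pair is nevertheless inadequate.

\subsection{The ring without inequalities}

The conflict can be made all-or-nothing with the square of Mermin and Peres \cite{Mermin,Peres}, whose two-party use is due to Cabello and Aravind \cite{Cabello,Aravind}:
\[
(M_{xy})=\begin{pmatrix}
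X\otimes1&1\otimes X&X\otimes X\\
1\otimes Z&Z\otimes1&Z\otimes Z\\
X\otimes Z&Z\otimes X&Y\otimes Y
\end{pmatrix}.
\]
The entries are real symmetric, square to $1$, and commute within each row and column. Each row has product $+1$. Column $y$ has product $\epsilon_y$, where $\epsilon_1=\epsilon_2=1$ and $\epsilon_3=-1$. Any two entries commute or anticommute, so the nine observables $M_{xy}\otimes M_{xy}$ all commute.

For $k\ge2$ we define a game $G_k$ on the same line of laboratories, now with $d=4$.
\begin{itemize}
\item Laboratory 1 receives $y\in\{1,2,3\}$ and measures column $y$.
\item Relay $j$ receives $z_j\in\{\swap,1,2,3\}$. For $z_j=\swap$ it measures the nine observables $M_{rc}\otimes M_{rc}$. This gives an array of signs whose rows and columns all have product $+1$. Otherwise it measures column $z_j$ on its left system.
\item Laboratory $k$ receives $x\in\{1,2,3\}$ and measures row $x$.
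\end{itemize}
An outcome is recorded as a list of its independent signs, padded to a fixed length, and the other signs are computed from the product rules. These rules therefore hold for classical responses too.

Define $\ell$ as before. If $\ell<k$ and $z_\ell\ne y$, the game is won automatically. Otherwise each laboratory $j\le\ell$ has assigned a sign $b_j$ to the cell $(x,y)$, and the game is won when $b_1\cdots b_\ell=1$. We also let $G_1$ be the game in which one laboratory must record its own setting bit.

\begin{lemma}\label{lem:square}
QM wins $G_k$ with certainty for all settings. Every response satisfying \eqref{eq:ring} loses for at least one choice of settings.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k\ge2$, the product $b_1\cdots b_\ell$ is the value of the observable acting as $M_{xy}\otimes M_{xy}$ on each of the first $\ell-1$ links. It equals $+1$ by \eqref{eq:link}.

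For a response, define the contexts $(y,w,x)$ and the signs $\beta_j$ as in Section 5.2, now with $x,y\in\{1,2,3\}$. No context is won automatically. We multiply each $\beta_j$ over all contexts.

For $j\le k-2$ the product is $+1$, because flipping $w_{j+1}$ again leaves $\beta_j$ unchanged.

For $j=k$ only $w=0$ contributes. For fixed $x$ the outcome of laboratory $k$ does not depend on $y$, so the product over $y$ is the product of its row, namely $+1$.

For $j=k-1$, fix $y$ and a $w$ with $k-1\le\ell$. The outcome does not depend on $x$, so the product over $x$ is the product of the signs assigned to column $y$. This is $\epsilon_y$ if the laboratory measures that column, and $+1$ if it swaps. For each $y$ exactly one contributing $w$ is of the first kind: $w=(0,\dots,0,1)$ if $k\ge3$, and the empty string if $k=2$. The product is thus $\epsilon_1\epsilon_2\epsilon_3=-1$.

It follows that $b_1\cdots b_\ell=-1$ in some context.
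\end{proof}

\subsection{Diagrams that change from run to run}

One might try to avoid the ladder by letting the pattern of influences be random, by adding a few weak influences, or by correlating Reality with the settings. A single test limits all three possibilities.

A \emph{round} consists of one copy of $G_k$ for every ordered list of $k$ distinct laboratories, for every $1\le k\le n$. The copies use separate quantum systems and independent uniform settings. The round is won if all its games are won. The test $T_N$ consists of $N$ rounds played at once, so a response may use the settings of all the rounds. Put
\[
\delta=\frac{1}{2\cdot43^{\,n}} .
\]
The test is \emph{passed} if at most $\delta N$ rounds are lost. By Lemma \ref{lem:square}, ideal quantum devices never lose a round.

\begin{lemma}\label{lem:rep}
A response with a blind cycle passes $T_N$ with probability at most $e^{-\delta N/4}$.
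\end{lemma}

The proof adapts the counting method for repeated games with independent questions \cite{CCL,HHR}.

\begin{proof}
Label the cycle as in \eqref{eq:ring} and keep the $N$ copies of $G_k$ belonging to it. Fix the settings of all the other games arbitrarily. The restricted response still satisfies \eqref{eq:ring}. Let $W$ be the set of remaining setting choices for which at most $\delta N$ of these copies are lost, and let $\varepsilon$ be its probability. It suffices to bound $\varepsilon$.

Laboratory $i$ has $m_i\in\{2,3,4\}$ settings in $G_k$. For each $i$, draw $m_i$ independent uniform strings of $N$ settings. Selecting one string per laboratory gives $m=\prod_im_i$ combinations. We have
\begin{equation}\label{eq:box}
\Pr[\text{all $m$ combinations lie in }W]\ge\varepsilon^{m}.
\end{equation}
To see this, let $q_i$ be the corresponding probability when only the first $i$ laboratories draw all their strings and the others draw one. Given the strings of the other laboratories, the conditions on the $m_i$ strings of laboratory $i$ are independent and equally likely. Jensen's inequality gives $q_i\ge q_{i-1}^{m_i}$, and $q_0=\varepsilon$.

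Call a position $t\le N$ \emph{complete} if, for every $i$, the $t$-th entries of the $m_i$ strings are all different. The number $K$ of complete positions is binomial with parameters $N$ and
\[
p=\prod_{i=1}^k\frac{m_i!}{m_i^{m_i}}\ge\Bigl(\frac3{32}\Bigr)^k .
\]
Since $m\le4^k$, we have $p/m\ge(3/128)^k\ge2\delta$.

At a complete position, the strings of each laboratory correspond bijectively to its settings in $G_k$. The outcomes at that position, as the combination varies, thus define a response for $G_k$ that satisfies \eqref{eq:ring}. By Lemma \ref{lem:square}, some combination loses there. If all the combinations lie in $W$, there are at most $m\delta N$ losses altogether, so $K\le m\delta N\le pN/2$. By \eqref{eq:box} and the Chernoff bound,
\[
\varepsilon^m\le\Pr[K\le pN/2]\le e^{-pN/8}.
\]
Hence $\varepsilon\le e^{-pN/(8m)}\le e^{-\delta N/4}$.
\end{proof}

\begin{theorem}\label{thm:mix}
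Let the outcomes of $T_N$ be $a=F_\Lambda(s)$, where the settings $s$ are uniform and $\Lambda$ is any random variable, possibly correlated with them. Let $\mathcal B$ be the event that $F_\Lambda$ has a blind cycle.
\begin{enumerate}
\item[(i)] If no round is ever lost, and every $s$ has positive probability given $\Lambda$, then $\Pr[\mathcal B]=0$.
\item[(ii)] If $\Lambda$ is independent of $s$, then $\Pr[\text{pass and }\mathcal B]\le e^{-\delta N/4}$.
\item[(iii)] In general, with the mutual information $I$ measured in nats,
\[
\Pr[\text{pass and }\mathcal B]\le\frac{4\,\bigl(I(s:\Lambda)+\ln2\bigr)}{\delta N}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:square}, a response with a blind cycle loses a round for some $s$. This gives (i). Averaging Lemma \ref{lem:rep} over $\Lambda$ gives (ii).

For (iii), let $q$ be the probability in question. Let $q'$ be the probability of the same event when $s$ and $\Lambda$ are drawn independently from their marginals, so that $q'\le e^{-\delta N/4}$ by (ii). The mutual information is the relative entropy between these two joint distributions, and it cannot increase when we keep only the indicator of the event. Thus
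\[
I(s:\Lambda)\ge q\ln\frac q{q'}+(1-q)\ln\frac{1-q}{1-q'}
\ge q\ln\frac1{q'}-\ln2\ge\frac{q\,\delta N}4-\ln2 .\qedhere
\]
\end{proof}

The entropy step is standard; see \cite{Chen} for a recent use with two parties.

A response without a blind cycle admits a topological order. Part (i) therefore says that in almost every run there is a numbering for which $a_i$ really depends on each $s_j$ with $j\le i$. The circle class of \cite{CCA} includes mixtures of the two orientations of Figure 3, so this settles their question in full. For $n=3$, no decomposition of the quantum table of $T_1$ gives that class a positive weight.

Now allow extra \emph{thin arrows}, which may start at any node and end at an ellipse or asterisk, provided the graph stays acyclic. A thin arrow transmits only a message computed from the value at its origin.

\begin{corollary}
A diagram with a blind cycle cannot be made adequate by thin arrows carrying at most $c$ bits in total, for any $c$ fixed independently of the experiment.
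\end{corollary}

\begin{proof}
Let $\Lambda$ consist of the seeds and the messages actually sent. Let $F_\Lambda$ be the response obtained by holding all of these fixed. It has the original blind cycle, and it gives the actual outcomes at the actual settings. The seeds are independent of $s$, so $I(s:\Lambda)\le c\ln2$. By Theorem \ref{thm:mix}(iii), the probability of passing $T_N$ tends to zero as $N$ grows.
\end{proof}

\subsection{The remaining interpretations}

The theorems concern diagrams as defined in Section 3. Applying them to an interpretation requires a reading of it, so the following remarks on the cases drawn in \cite{HR} are conditional.

An ellipse need not hold sharp values of physical quantities. It may hold a wavefunction or a list of propensities, updated at random. The criterion therefore covers \emph{Heisenberg's potentia}, the \emph{Quanton} and \emph{collapse by consciousness} whenever they are spelled out as real states producing single outcomes under free settings. It also covers any such completion of the \emph{statistical interpretation}. Each must then contain a ladder, as Bohm's theory does. The ladder need not be unique: a single Whole that receives every setting contains all of them. By Corollary \ref{cor:count}(iii), this is the only adequate fixed pattern that treats all the laboratories alike.

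The other interpretations reject a premise. \emph{Many-worlds} gives an asterisk no unique value, and \emph{Quantum Logic} rejects the single Boolean probability space. \emph{Copenhagen} and \emph{Instrumentalism} decline to derive the phenomena from the values of ellipses. The theorems do not count against them.

\section{Conclusions}

With a causal reading of the arrows, the adequacy of a conceptual diagram can be decided by inspection. For any number of observers and any arrangement of the Ontology, it requires exactly a common Reality and a ladder. Bell's theorem is the case of a blind cycle of length two, and QM forbids every other length as well. Moreover, no diagram of this kind is just strong enough for QM: one that yields all quantum correlations yields all non-signalling correlations.

The result has limits. If unrestricted arrows may leave the phenomena, the absence of blind cycles is still necessary, by the same proof, but it is no longer sufficient even for two laboratories \cite{CKBG}. We have not classified those diagrams. For settings correlated with Reality we have only the bounds of Theorem \ref{thm:mix}. Finally, the noise tolerance we obtain decreases exponentially with the length of the cycle, and we do not know whether this is unavoidable.

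The three-laboratory case is small enough for the classroom. Figures 2 and 3 differ in the direction of one influence, and inequality \eqref{eq:circle} separates them with two Bell pairs.

\end{document}
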